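\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\bU}{{\bar U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Uniqueness for inverse mean curvature flow]{Uniqueness of non-compact hypersurfaces evolving by inverse mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness theorems for complete solutions of inverse mean curvature flow in $\R^{n+1}$, with no bound on their curvature at infinity. For entire graphs and star-shaped solutions, we show that the comparison principle holds exactly when the region where it could fail has zero volume density at infinity. In particular, entire graphs of superlinear growth are unique. We then show that a star-shaped solution is determined by its initial data whenever the initial tangent cone at infinity is convex. It follows that a convex set is the initial set of at most one convex solution. That solution is a limit of compact ones and satisfies the speed estimate of Choi and Daskalopoulos.
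\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A family of hypersurfaces $M_t=F(M^n,t)\subset\R^{n+1}$, $n\geq 2$, moves by {\em inverse mean curvature flow} if
\begin{equation}\label{eqn-IMCF}
\frac{\partial}{\partial t}F(p,t)=\frac{1}{H(p,t)}\,\nu(p,t),\qquad p\in M^n,
\end{equation}
where $\nu$ is the outer unit normal and $H>0$ is the mean curvature. We are interested in complete non-compact hypersurfaces, and we describe them through the regions they bound.

\begin{defn}[Solutions]\label{defn-sol}
A solution on $(0,T)$ is a family of closed sets $K_t\neq\R^{n+1}$ such that $\{(x,t):x\in K_t\}$ is a smooth domain, closed in $\R^{n+1}\times(0,T)$, whose boundary is traced by smooth hypersurfaces $M_t=\partial K_t$ which have $H>0$ and move by \eqref{eqn-IMCF}. Its initial set is $K_0:=\bigcap_{t>0}K_t$, which we assume to be non-empty.
\end{defn}

No regularity is required of $K_0$. Smooth families of entire graphs, or of boundaries of convex sets, that satisfy \eqref{eqn-IMCF} are solutions in this sense. For an {\em entire graph} we have $K_t=\{x_{n+1}\geq f(x,t)\}$, and the height function solves
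\begin{equation}\label{eqn-graph}
f_t=-\frac{\sqrt{1+|Df|^2}}{H},\qquad H=\dv\Big(\frac{Df}{\sqrt{1+|Df|^2}}\Big)>0,\qquad\mbox{on }\R^n\times(0,T).
\end{equation}

\smallskip

The compact theory is well developed. Gerhardt \cite{G} and Urbas \cite{U1,U2} proved that closed star-shaped mean convex hypersurfaces have a unique smooth evolution for all time. Huisken and Ilmanen \cite{HI1,HI2} introduced weak solutions and proved that those with precompact sublevel sets are unique.

The non-compact theory in $\R^{n+1}$ is more recent. Daskalopoulos and Huisken \cite{DH} constructed solutions of \eqref{eqn-graph} from star-shaped graphs of {\em superlinear growth}, and from convex graphs that are asymptotic to a round cone. Choi and Daskalopoulos \cite{CD} then obtained the following {\em existence result}: {\em if $\partial K_0$ is a non-compact convex hypersurface of class $C^{1,1}_{loc}$, then there is a convex solution with initial set $K_0$ on $(0,T)$, where $T=\log|S^{n-1}|-\log P$ and $P$ is the perimeter of the link of the tangent cone of $K_0$ at infinity.} Choi and Hung \cite{CH} studied the flow from singular convex sets.

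\smallskip

The general convex solutions and the superlinear solutions in these works are limits of compact ones. This selects a solution, but it does not exclude others. To our knowledge, it has remained open whether a non-compact convex hypersurface can have {\em two different convex evolutions}, and likewise for superlinear graphs. Our aim is to settle both questions.

The difficulty lies in the diffusion coefficient of \eqref{eqn-IMCF}, which is $H^{-2}$. It is unbounded where $M_t$ is nearly flat, and an arbitrary solution comes with no lower bound on $H$ at infinity. Moreover, the tangent cone at infinity itself moves. Translations and dilations do not change this cone, so they cannot be used to separate two solutions far out.

\smallskip

Before stating our results we recall one more notion.

\begin{defn}[Star-shaped sets and their cones]
A closed set $K$ is star-shaped if $\lambda K\subset K$ for all $\lambda\in[0,1]$. Its tangent cone at infinity is $\cC(K):=\bigcap_{\lambda>0}\lambda K$. A solution is star-shaped, or convex, if every $K_t$ is.
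\end{defn}

Our first result says that the comparison principle can fail only if it fails on a definite fraction of space.

\begin{thm}[Comparison principle]\label{thm-comp}
Let $K_t$ and $L_t$ be solutions on $(0,T)$ with $K_0\subset L_0$. Assume that $L_t$ is an entire graph solution or a star-shaped solution. Then $K_t\subset L_t$ for all $t\in(0,T)$ if and only if
\begin{equation}\label{eqn-density}
\lim_{R\to\infty}\frac{|(K_t\setminus L_t)\cap B_R|}{R^{n+1}}=0\qquad\mbox{for all }t\in(0,T).
\end{equation}
\end{thm}

For graphs this gives the following.

\begin{thm}[Uniqueness of entire graphs]\label{thm-graphs}
Let $f_1,f_2$ be smooth solutions of \eqref{eqn-graph} with $\lim_{t\to0}f_1(\cdot,t)=\lim_{t\to0}f_2(\cdot,t)=f_0:\R^n\to\R$. Assume that for each $t\in(0,T)$ one of the following holds:
\begin{enumerate}[i)]
\item $f_i(x,t)/|x|\to+\infty$ as $|x|\to\infty$, for $i=1,2$;
\item $\int_{|x|<R}|f_1-f_2|(x,t)\,dx=o(R^{n+1})$ as $R\to\infty$.
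\end{enumerate}
Then $f_1=f_2$ on $\R^n\times(0,T)$.
\end{thm}

For star-shaped solutions we can dispense with \eqref{eqn-density}. In our main result the only condition at infinity concerns the {\em initial} set.

\begin{thm}[General uniqueness result]\label{thm-general}
Let $K^1_t$ and $K^2_t$ be star-shaped solutions on $(0,T)$ with the same initial set $K_0$. If the cone $\cC(K_0)$ is convex, then $K^1_t=K^2_t$ for all $t\in(0,T)$.
\end{thm}

A convex set is star-shaped about each of its points, and its cone at infinity is convex. Hence we obtain:

\begin{thm}[Uniqueness of convex solutions]\label{thm-convex}
Two convex solutions on $(0,T)$ with the same initial set coincide.
\end{thm}

\begin{remark}
\begin{enumerate}[i)]
\item In Theorem \ref{thm-general} neither $K_0$ nor the solutions need be convex. The cone $\cC(K_0)$ may be singular, contain lines, or have empty interior. For a star-shaped graph of superlinear growth it is a ray.

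\item The theorems apply to the convex solutions of \cite{CD} and to the superlinear and conical solutions of \cite{DH}. Apart from $H>0$, nothing is assumed about the curvature of a competing solution in Theorems \ref{thm-comp}--\ref{thm-general}.

\item In Section \ref{sec-convex} we show that a star-shaped solution with convex initial set is convex, is a limit of compact solutions, and satisfies the speed estimate of \cite{CD}.
\end{enumerate}
\end{remark}

Our approach comes from the work of Daskalopoulos and S\'aez \cite{DS} on mean curvature flow of entire graphs, which uses two devices. The first, due to Herrero and Pierre \cite{HP}, tests the difference of two solutions against a cut-off function at scale $R$. A gain in the exponent then absorbs the error without any growth condition. The second compares two solutions up to a small {\em quadratic barrier}. This forces a first contact at a finite point, where a lower bound on the second fundamental form controls the effect of the tilt between the two tangent planes.

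We adapt both devices. In Theorem \ref{thm-comp} the cut-off error is a volume, and the gain comes from the Sobolev inequality and De Giorgi's iteration. In Theorem \ref{thm-general} the quadratic barrier determines the cone at infinity. There the lower curvature bound is the convexity of certain compact comparison solutions, and star-shapedness keeps the tilt small. We also use the divergence form of the level set equation, as in the uniqueness proof of \cite{HI1}, and the compact approximation and speed estimate of \cite{CD}.

\smallskip

Section \ref{sec-comp} contains the proofs of Theorems \ref{thm-comp} and \ref{thm-graphs}. In Section \ref{sec-general} we construct the barrier and prove Theorem \ref{thm-general}. Section \ref{sec-convex} treats convex initial sets. We end the introduction with a remark on what is not proved here.

\begin{remark}
We do not know whether Theorem \ref{thm-general} holds when $\cC(K_0)$ is not convex. By Theorem \ref{thm-comp}, two star-shaped solutions with the same initial set and the same cones $\cC(K_t)$ coincide, so this is a question about the cones alone. We make no uniqueness claim among all solutions in the sense of Definition \ref{defn-sol}.
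\end{remark}

\section{Comparison and entire graphs - Theorems \ref{thm-comp} and \ref{thm-graphs}}\label{sec-comp}

Since the normal velocity of a solution is positive, we have
\begin{equation}\label{eqn-nested}
\inte K_t=\bigcup_{s<t}K_s\quad(t>0),\qquad K_t=\bigcap_{s>t}K_s\quad(t\geq0).
\end{equation}
The {\em arrival time} $u(x):=\inf\{t:x\in K_t\}$, with $\inf\emptyset=+\infty$, vanishes exactly on $K_0$. It is smooth where $0<u<T$, and there $Du=H\nu$. Hence the unit vector field $X:=Du/|Du|$ satisfies
\begin{equation}\label{eqn-level}
\dv X=|Du|.
\end{equation}
By \eqref{eqn-nested}, $\min(u,T')$ is continuous on $\R^{n+1}$ for every $T'\in(0,T)$.

In the proof of Theorem \ref{thm-comp}, the set $K_t$ may a priori leave the region swept out by $L_t$. The next lemma deals with this, and it is the only place where the shape of $L_t$ matters.

\begin{lemma}\label{lemma-Y}
Let $L_t$ be an entire graph solution or a star-shaped solution on $(0,T)$. Let $T'\in(0,T)$, and let $v$ be the minimum of its arrival time and $T'$. Then there is a locally Lipschitz unit vector field $Y$ on $\R^{n+1}\setminus L_0$ such that
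\begin{equation}\label{eqn-Y}
Dv=|Dv|\,Y\qquad\mbox{and}\qquad\dv Y\geq|Dv|\qquad\mbox{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
On $L_{T'}\setminus L_0$ let $Y$ be the outer unit normal of the hypersurfaces $\partial L_t$, so that \eqref{eqn-Y} follows from \eqref{eqn-level}. Outside $L_{T'}$ we have $Dv=0$. It is therefore enough to foliate $\R^{n+1}\setminus\inte L_{T'}$ smoothly by mean convex hypersurfaces, starting with $\partial L_{T'}$, and to let $Y$ be their outer unit normal.

For a graph we use the downward translates of $\partial L_{T'}$. For a star-shaped solution we use the dilates $\lambda\,\partial L_{T'}$, $\lambda\geq1$. These form a smooth foliation provided that $h:=x\cdot\nu$ is positive on $\partial L_{T'}$. We know that $h\geq0$, and along the flow
$$\big(\partial_t-H^{-2}\Delta\big)h=H^{-2}|A|^2h.$$
If $h$ vanished at a point of $\partial L_{T'}$, then by the strong maximum principle it would vanish on the whole component through that point. This component would be closed and invariant under dilations, so it would contain the origin. That is impossible, because $0\in L_0\subset\inte L_{T'}$.
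\end{proof}

Let $K_t$ and $L_t$ be as in Theorem \ref{thm-comp}, and fix $T'\in(0,T)$. From now on $u$ and $v$ denote their arrival times, both truncated at $T'$. For $k>0$ we set
$$W_k:=\{v-u>k\},\qquad z_k:=\big(e^{-u}-e^{k-v}\big)_+.$$
The set $W_k$ is open, and $z_k>0$ exactly on $W_k$. On its closure we have $v\geq k$ and $u\leq T'-k$. Since $K_0\subset L_0$, this closure lies in the open set where both $X$ and $Y$ are defined.

\begin{lemma}\label{lemma-cacc}
For every $k>0$ and every Lipschitz function $\phi\geq0$ with compact support,
\begin{equation}\label{eqn-cacc}
\int_{\R^{n+1}}|D(\phi\,z_k^3)|\,dx\leq13\int_{W_k}|D\phi|\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Write $U=e^{-u}$ and $\bU=e^{k-v}$, so that $0<\bU<U\leq1$ on $W_k$. Define
$$P:=(U-\bU)_+\,(3U+\bU),\qquad Q:=(U-\bU)_+\,(U+3\bU).$$
These functions are non-negative and locally Lipschitz, and they vanish outside $W_k$. We integrate $\dv(\phi PX)$ and $\dv(\phi QY)$. By \eqref{eqn-level} and \eqref{eqn-Y},
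\begin{align*}
\int\phi\,\big(P|Du|+X\cdot DP\big)+\int P\,X\cdot D\phi&=0,\\
\int\phi\,\big(Q|Dv|+Y\cdot DQ\big)+\int Q\,Y\cdot D\phi&\leq0.
\end{align*}
Regard $P$ and $Q$ as functions of $(u,v)$, and set $c:=X\cdot Y\leq1$. Subtracting, and using $Du=|Du|X$ and $Dv=|Dv|Y$, we obtain
\begin{equation}\label{eqn-sub}
0\leq\int_{W_k}\phi\,\Big[(P+P_u-c\,Q_u)\,|Du|+(c\,P_v-Q-Q_v)\,|Dv|\Big]+\int_{W_k}(P+Q)\,|D\phi|.
\end{equation}
On $W_k$ we have $P=3U^2-2U\bU-\bU^2$ and $Q=U^2+2U\bU-3\bU^2$. Therefore
\begin{align*}
P_u&=-6U^2+2U\bU,& P_v&=2U\bU+2\bU^2\geq0,\\
Q_u&=-2U^2-2U\bU\leq0,& Q_v&=-2U\bU+6\bU^2.
\end{align*}
By the signs of $P_v$ and $Q_u$, the bracket in \eqref{eqn-sub} can only increase if we replace $c$ by $1$. Moreover,
$$P+P_u-Q_u=P_v-Q-Q_v=-(U-\bU)^2,\qquad P+Q=4(U^2-\bU^2)\leq4.$$
It follows that
$$\int_{W_k}\phi\,z_k^2\,\big(|Du|+|Dv|\big)\leq4\int_{W_k}|D\phi|.$$
Since $z_k\leq1$ and $|Dz_k|\leq|Du|+|Dv|$ on $W_k$, this gives \eqref{eqn-cacc}.
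\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
Condition \eqref{eqn-density} is clearly necessary, so assume that it holds. Fix $\sigma\in(0,1]$. If $x\in W_\sigma$, there is an integer $i\geq1$ with $u(x)<i\sigma<v(x)\leq T'$, and then $x\in K_{i\sigma}\setminus L_{i\sigma}$. Only finitely many $i$ occur, so \eqref{eqn-density} implies
\begin{equation}\label{eqn-m0}
\lim_{R\to\infty}R^{-n-1}\,|W_\sigma\cap B_R|=0.
\end{equation}

For $R>0$ and $i\geq0$, set
$$k_i=(2-2^{-i})\,\sigma,\qquad R_i=\tfrac12(1+2^{-i})\,R,\qquad m_i=R^{-n-1}\,|W_{k_i}\cap B_{R_i}|.$$
Choose $\phi$ equal to $1$ on $B_{R_{i+1}}$ and to $0$ outside $B_{R_i}$, with $|D\phi|\leq2^{i+2}/R$. On $W_{k_{i+1}}$ we have
$$z_{k_i}\geq e^{-T'}\big(1-e^{-(k_{i+1}-k_i)}\big)\geq e^{-T'}\,2^{-i-2}\sigma.$$
The Sobolev inequality $\|g\|_{L^{(n+1)/n}}\leq C_n\|Dg\|_{L^1}$, applied to $g=\phi z_{k_i}^3$, and Lemma \ref{lemma-cacc} now give
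$$\big(e^{-T'}2^{-i-2}\sigma\big)^3\,R^n\,m_{i+1}^{\frac n{n+1}}\leq13\,C_n\,2^{i+2}R^n\,m_i.$$
The powers of $R$ cancel. Thus, with $b=256$ and a constant $B=B(n,T',\sigma)$,
$$m_{i+1}\leq B\,b^{\,i}\,m_i^{1+\frac1n}.$$
By \eqref{eqn-m0}, we have $m_0\leq B^{-n}b^{-n^2}$ for all large $R$. Induction then yields $m_i\leq b^{-ni}m_0\to0$. Hence the open set $W_{2\sigma}\cap B_{R/2}$ has measure zero, and so it is empty.

Letting $R\to\infty$ and then $\sigma\to0$, we conclude that $v\leq u$ on $\R^{n+1}$. This means that $K_t\subset L_t$ for $t<T'$. Since $T'<T$ was arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-graphs}]
The sets $K^i_t=\{x_{n+1}\geq f_i(x,t)\}$ are solutions with the same initial set. In case i), each $K^i_t$ lies, outside a ball, in an arbitrarily thin cone around the vertical axis. Hence $|K^i_t\cap B_R|=o(R^{n+1})$. In case ii), the part of $B_R$ between the two graphs has volume $o(R^{n+1})$. In both cases \eqref{eqn-density} holds with the two solutions in either order, and Theorem \ref{thm-comp} gives $K^1_t=K^2_t$.
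\end{proof}

We record a consequence that will be needed in the next section. By a {\em half-hyperplane} we mean a set congruent to $\R^{n-1}\times[0,\infty)\times\{0\}$.

\begin{cor}\label{cor-half}
If $K_t$ is a star-shaped solution on $(0,T)$ and $s\in(0,T)$, then $K_s$ contains no half-hyperplane.
\end{cor}

\begin{proof}
Suppose that it does. After a rotation, $K_s$ contains $\R^{n-1}\times(p+RI)$ for all $R>0$, where $p\in\R^2$ and $I=[0,1]\times\{0\}$. Let $h(\theta,t)$ solve $h_t=h_{\theta\theta}+h$ on the circle, with initial value the support function $(\cos\theta)_+$ of $I$. The function $h_{\theta\theta}+h$ solves the same equation, and its initial value is the sum of two Dirac masses. So both $h$ and $h_{\theta\theta}+h$ are positive for $t>0$.

Therefore $h(\cdot,t)$ is the support function of a smooth compact convex set $\Gamma_t\subset\R^2$ with $0\in\inte\Gamma_t$. Its boundary moves with speed $h_{\theta\theta}+h$, the inverse of its curvature, and $\bigcap_{t>0}\Gamma_t=I$. The sets $\R^{n-1}\times(p+R\,\Gamma_t)$ thus form a solution of zero volume density, whose initial set lies in $K_s$. By Theorem \ref{thm-comp} they are contained in $K_{s+t}$ for $0<t<T-s$. Letting $R\to\infty$ gives $K_{s+t}=\R^{n+1}$, a contradiction.
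\end{proof}

\section{The general case - Theorem \ref{thm-general}}\label{sec-general}

In view of Theorem \ref{thm-comp}, we need to show that the cones $\cC(K_t)$ depend only on $\cC(K_0)$. We will identify them with a flow built from compact solutions. Throughout we write
$$\rho(x):=\sqrt{1+|x|^2}.$$

\subsection{The inner flow of a convex set}

By a theorem of Urbas \cite{U2}, a smooth closed hypersurface with positive principal curvatures has a smooth evolution by \eqref{eqn-IMCF} for all $t\geq0$, along which the principal curvatures stay positive. We call the enclosed bodies $L_t$, $t\geq0$, a {\em compact convex solution}. The usual avoidance principle applies to these, since a first contact can occur only in a compact set. Thus, if $K_t$ is any solution and $L_0\subset\inte K_s$, then $L_t\subset\inte K_{s+t}$ as long as $s+t<T$.

For a compact convex set $D$, let $\Phi_t(D)$ be the intersection of the sets $L_t$ over all compact convex solutions with $D\subset\inte L_0$. By the avoidance principle, it is enough to intersect over one sequence whose initial bodies decrease strictly to $D$. For a closed convex set $G$ containing the origin, we define its {\em inner flow} by
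$$\Phi_t(G):=\overline{\bigcup_{j\geq1}\Phi_t(G\cap\bar B_j)}.$$
This is the approximation of \cite{CD,CH}, arranged so that $G$ may have empty interior. The set $\Phi_t(G)$ is closed and convex, it contains $G$, and it is non-decreasing in $t$ and in $G$. Equation \eqref{eqn-IMCF} is invariant under dilations of space alone, so $\Phi_t(\lambda G)=\lambda\Phi_t(G)$. In particular $\Phi_t(G)$ is a cone whenever $G$ is.

\begin{lemma}\label{lemma-inner}
If $K_t$ is a solution on $(0,T)$ and $G\subset K_0$, then $\Phi_t(G)\subset K_t$ for all $t\in(0,T)$.
\end{lemma}

\begin{proof}
Let $D=G\cap\bar B_j$ and let $s>0$ be small. Since $D\subset\inte K_s$, there is a compact convex solution with $D\subset\inte L_0$ and $L_0\subset\inte K_s$. Hence $\Phi_t(D)\subset L_t\subset K_{t+s}$. Now let $s\to0$, using \eqref{eqn-nested}, and then let $j\to\infty$.
\end{proof}

For solutions that lie in a round cone, the next estimate is due to Choi and Daskalopoulos \cite{CD}. We include a short proof which also allows the enclosing set to contain lines.

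\begin{lemma}\label{lemma-speed}
Let $E$ be a closed convex set which contains no half-hyperplane. There is a constant $C$, depending only on $E$, with the following property. If a compact convex solution satisfies $L_{t_1}\subset E+B_1$, then
\begin{equation}\label{eqn-speed}
\frac1H\leq C\,\big(1+t^{-1/2}\big)\,\rho(x)\qquad\mbox{on }\partial L_t,\quad0<t\leq t_1.
\end{equation}
\end{lemma}

\begin{proof}
After a rotation, $E=E'\times\R^{n+1-m}$, where $E'\subset\R^m$ contains no line. By assumption either $m\geq3$, or $m=2$ and $E'$ is compact. Let $x'$ denote the component of $x$ in $\R^m$.

The recession cone of $E'$ contains no line, so there is $e\in\R^m$ with $e\cdot\theta\geq3$ for all unit vectors $\theta$ in that cone. The directions of a sequence that tends to infinity in $E'+B_1$ accumulate only at such vectors. Hence $\beta+e\cdot x'\geq2\rho(x')$ on $E+B_1$ for some constant $\beta$. Set
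$$\varphi(x):=\beta+e\cdot x'-\rho(x').$$
On $E+B_1$ we have $\rho(x')\leq\varphi\leq C\rho(x)$ and $|D\varphi|\leq C$. The non-zero eigenvalues of $-D^2\varphi$ are $\rho(x')^{-1}$, with multiplicity $m-1$, and $\rho(x')^{-3}$. So for every hyperplane $\Pi$, and in both of our cases,
$$-\tr_\Pi D^2\varphi\geq\frac{m-2}{\rho(x')}+\frac1{\rho(x')^3}\geq\frac c\varphi\qquad\mbox{on }E+B_1,$$
with $c=c(E)>0$.

Let $V=1/H$. By convexity $|A|^2\leq H^2$, and with $\Pi$ the tangent plane of $\partial L_t$ we have
\begin{align*}
(\partial_t-V^2\Delta)\,V&=|A|^2V^3\leq V,\\
(\partial_t-V^2\Delta)\,\varphi&=2V\,D\varphi\cdot\nu-V^2\tr_\Pi D^2\varphi\geq c\,\frac{V^2}\varphi-CV.
\end{align*}
At a spatial maximum of $q:=V/\varphi$ this gives $\partial_tq\leq q+Cq^2-cq^3$. Comparison with the corresponding ordinary differential equation yields $q\leq C(1+t^{-1/2})$, which implies \eqref{eqn-speed}.
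\end{proof}

For the next two statements we fix a closed convex set $G\ni0$ and a time $t_1>0$ such that {\em $\Phi_{t_1}(G)$ contains no half-hyperplane}. We set
$$d(x,s):=\dist\big(x,\Phi_s(G)\big).$$

\begin{lemma}\label{lemma-approx}
There are compact convex solutions $L^j_s$ containing the origin which satisfy \eqref{eqn-speed} on $(0,t_1]$ with $C$ independent of $j$, and for which $d_j(x,s):=\dist(x,L^j_s)$ converges to $d(x,s)$ locally uniformly on $\R^{n+1}\times(0,t_1]$. Moreover, for each $\delta\in(0,t_1)$,
\begin{equation}\label{eqn-lip}
|d(x,s)-d(x,s')|\leq C\,\big(1+\delta^{-1/2}\big)\,\rho(x)\,|s-s'|,\qquad s,s'\in[\delta,t_1],
\end{equation}
and
\begin{equation}\label{eqn-omega}
\omega(r):=\sup_{|x|\geq r,\ s\in[\delta,t_1]}\frac{d(x,s)-2\,d(x/2,s)}{|x|}\longrightarrow0\qquad\mbox{as }r\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_j=G\cap\bar B_j$. Choose $L^j_0$, with $D_j\subset\inte L^j_0$, so close to $D_j$ that
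$$\Phi_s(D_j)\subset L^j_s\subset\Phi_s(D_j)+B_{1/j}\qquad\mbox{for }s=2^{-j}\,i\,t_1,\quad i=1,\dots,2^j.$$
Then $d_j(\cdot,s)\to d(\cdot,s)$ at every dyadic multiple $s\in(0,t_1]$ of $t_1$. Also, Lemma \ref{lemma-speed} applies to $L^j$ with $E=\Phi_{t_1}(G)$.

If $x\notin L^j_s$, then $\partial_sd_j(x,s)=-1/H(y)$, where $y$ is the point of $L^j_s$ nearest to $x$. Since $0\in L^j_s$, we have $|y|\leq|x|$. Hence the functions $d_j$ satisfy \eqref{eqn-lip}, and they are $1$-Lipschitz in $x$. They therefore converge locally uniformly to a continuous function which agrees with $d$ at the dyadic times. As $d$ is monotone in $s$, this function is $d$, and \eqref{eqn-lip} follows.

Finally, $d(\cdot,s)$ is convex and vanishes at the origin. So for each unit vector $\theta$, the quotient $d(r\theta,s)/r$ is non-decreasing in $r$ and bounded by $1$. By \eqref{eqn-lip}, these quotients are equicontinuous in $(\theta,s)\in S^n\times[\delta,t_1]$ for $r\geq1$. Hence they converge uniformly as $r\to\infty$, which gives \eqref{eqn-omega}.
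\end{proof}

\subsection{The quadratic barrier}

The following proposition is the main step of the proof. Its constants do not depend on the solution $K_t$.

\begin{prop}\label{prop-barrier}
For each $\delta\in(0,t_1)$ there are constants $\Lambda,\e_0>0$, depending only on $G$, $t_1$ and $\delta$, such that the following holds. Let $K_t$ be a star-shaped solution on $(0,T)$ with $T>t_1$, let $\e\in(0,\e_0]$, and assume that
$$d(x,\delta)<\e\,\rho(x)^2\qquad\mbox{for all }x\in K_0.$$
Then
$$d(x,t+\delta)\leq\e\,e^{\Lambda t}\rho(x)^2\qquad\mbox{for all }x\in K_t,\quad0\leq t\leq t_1-\delta.$$
\end{prop}

\begin{proof}
We first fix the constants. By Lemma \ref{lemma-approx} there is $C_1$, independent of $j$, such that
\begin{equation}\label{eqn-C1}
\frac1{H(y)}+d_j(x,s)\leq C_1\,\rho(x)
\end{equation}
whenever $s\in[\delta,t_1]$, $x\notin L^j_s$, and $y$ is the point of $L^j_s$ nearest to $x$. Choose $a_0\in(0,1/4]$ and $C_2$, depending only on $n$ and $C_1$, so that for $0\leq a\leq a_0$
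\begin{equation}\label{eqn-a0}
1-4a^2-2nC_1a\geq\frac12,\qquad\frac{(1+2a)^2}{1-4a^2-2nC_1a}\leq1+C_2\,a.
\end{equation}
Set $\Lambda=2+C_1C_2$. Using \eqref{eqn-omega}, pick $r\geq2$ with $\omega(r)\leq a_0/10$, and set
$$\e_0=a_0\,e^{-\Lambda t_1}\,(1+r^2)^{-1/2}.$$

On the closed set $\{(x,t):x\in K_t,\ 0\leq t\leq t_1-\delta\}$ consider the function
$$Z_j(x,t):=d_j(x,t+\delta)-\e\,e^{\Lambda t}\rho(x)^2.$$
It suffices to show that $Z_j<0$ for all large $j$. Since $d_j\leq|x|$, we have $Z_j<0$ wherever $|x|\geq1/\e$. By our assumption and the locally uniform convergence of $d_j$, we also have $Z_j(\cdot,0)<0$ on $K_0$ for large $j$.

Suppose that $Z_j$ is not negative everywhere. Then there is a first time $t>0$, and a point $x\in K_t$ with $|x|\leq1/\e$, at which $Z_j(x,t)\geq0$. By \eqref{eqn-nested}, $Z_j(\cdot,t)\leq0$ on $K_t$, so $Z_j(x,t)=0$ is a maximum. We write
$$\e'=\e\,e^{\Lambda t},\qquad\ell=d_j(x,t+\delta)=\e'\rho(x)^2>0,\qquad a=\e'\rho(x)=\frac\ell{\rho(x)}.$$

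\begin{claim}\label{claim-small}
If $j$ is large enough, then $a\leq a_0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-small}]
If $|x|\leq r$, this follows from the choice of $\e_0$. Let $|x|\geq r\geq2$. Since $K_t$ is star-shaped, $x/2\in K_t$, and so $Z_j(x/2,t)\leq0$. Therefore
$$d_j(x,t+\delta)-2\,d_j(x/2,t+\delta)\geq\e'\Big(\frac{|x|^2}2-1\Big)\geq\frac15\,\e'\rho(x)^2.$$
For large $j$ we have $|d_j-d|\leq a_0/30$ on $\bar B_{1/\e}\times[\delta,t_1]$. Dividing by $\rho(x)$, we get $a/5\leq\omega(r)+a_0/10\leq a_0/5$.
\end{proof}

Let $y$ be the point of $L^j_{t+\delta}$ nearest to $x$. Denote by $\bar\nu$, $\bar\kappa_i$ and $\bar V=1/\sum_i\bar\kappa_i$ the normal, the principal curvatures and the speed of $\partial L^j_{t+\delta}$ at $y$. The function $d_j$ is smooth near $(x,t+\delta)$, and at that point
$$Dd_j=\bar\nu,\qquad\partial_sd_j=-\bar V.$$
The eigenvalues of $D^2d_j$ are $\bar\kappa_i/(1+\ell\bar\kappa_i)$, together with $0$ in the direction $\bar\nu$. Because $0<\bar\kappa_i\leq1/\bar V$, we have
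\begin{equation}\label{eqn-hess}
D^2d_j\geq0,\qquad\tr D^2d_j\geq\frac1{\bar V+\ell}.
\end{equation}

The gradient $N:=DZ_j=\bar\nu-2\e'x$ satisfies $|N-\bar\nu|\leq2a\leq1/2$, so it is not zero. Hence $x\in M_t=\partial K_t$ and $N=|N|\,\nu$, where $\nu$ is the outer normal of $M_t$. The sine of the angle between $\nu$ and $\bar\nu$ is at most $2a$. Since $D^2d_j$ is non-negative and annihilates $\bar\nu$, it follows that
$$D^2d_j(\nu,\nu)\leq4a^2\,\tr D^2d_j.$$
Let $H$ be the mean curvature of $M_t$ at $x$. At the maximum we have
$$0\geq\Delta_{M_t}Z_j=\tr_{\nu^\perp}D^2Z_j-H\,|N|.$$
Using \eqref{eqn-hess}, and then $\e'=a/\rho(x)\leq C_1a/(\bar V+\ell)$, which follows from \eqref{eqn-C1}, we find
$$H\,|N|\geq\frac{1-4a^2}{\bar V+\ell}-2n\e'\geq\frac{1-4a^2-2nC_1a}{\bar V+\ell}.$$
By \eqref{eqn-a0}, \eqref{eqn-C1} and $a\rho(x)=\ell$, this gives
\begin{equation}\label{eqn-V}
\frac{|N|}H=\frac{|N|^2}{H\,|N|}\leq(1+C_2\,a)\,(\bar V+\ell)\leq\bar V+(1+C_1C_2)\,\ell.
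\end{equation}

On the other hand, $Z_j$ is negative at all earlier times. Differentiating it along the flow line of \eqref{eqn-IMCF} through $x$, we obtain
$$0\leq-\bar V+\frac{|N|}H-\Lambda\,\ell.$$
Together with \eqref{eqn-V}, this yields $0\leq(1+C_1C_2-\Lambda)\,\ell=-\ell$, a contradiction. Hence $Z_j<0$ for all large $j$, and we conclude by letting $j\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}

\begin{proof}
Let $G=\cC(K_0)$. This is a closed convex cone contained in $K_0$. Let $K_t$ be either of the two solutions.

\begin{claim}\label{claim-cone}
We have $\cC(K_t)=\Phi_t(G)$ for all $t\in(0,T)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim-cone}]
By Lemma \ref{lemma-inner}, $\Phi_t(G)\subset K_t$. Since $\Phi_t(G)$ is a cone, it lies in $\cC(K_t)$.

For the opposite inclusion, fix $t<t_1<T$ and $0<\delta<t_1-t$. The set $\Phi_{t_1}(G)$ lies in $K_{t_1}$, so by Corollary \ref{cor-half} it contains no half-hyperplane. Thus Proposition \ref{prop-barrier} is available. Let $\e\in(0,\e_0]$. As $\lambda\downarrow0$, the compact sets $\lambda K_0\cap\bar B_{1/\e}$ decrease to $G\cap\bar B_{1/\e}$. Outside this ball, $\dist(x,G)\leq|x|<\e\rho(x)^2$. Hence, for small $\lambda>0$,
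$$d(x,\delta)\leq\dist(x,G)<\e\,\rho(x)^2\qquad\mbox{for all }x\in\lambda K_0.$$
The sets $\lambda K_t$ again form a star-shaped solution on $(0,T)$, and $\cC(K_t)\subset\lambda K_t$. Applying Proposition \ref{prop-barrier} to this solution, we get
$$d(x,t+\delta)\leq\e\,e^{\Lambda t}\rho(x)^2\qquad\mbox{for all }x\in\cC(K_t).$$
Letting $\e\to0$ shows that $d(\cdot,t+\delta)=0$ on $\cC(K_t)$. By Lemma \ref{lemma-approx}, $d$ is continuous at the positive time $t$. So we may let $\delta\to0$ and conclude that $\cC(K_t)\subset\Phi_t(G)$.
\end{proof}

By the claim, $\cC(K^1_t)=\cC(K^2_t)\subset K^2_t$. Therefore
$$\frac{|(K^1_t\setminus K^2_t)\cap B_R|}{R^{n+1}}\leq\big|\big(R^{-1}K^1_t\setminus\cC(K^1_t)\big)\cap B_1\big|.$$
The right hand side tends to zero as $R\to\infty$, because the sets $R^{-1}K^1_t$ decrease to $\cC(K^1_t)$. Theorem \ref{thm-comp} now gives $K^1_t\subset K^2_t$. Exchanging the two solutions completes the proof.
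\end{proof}

\section{The convex case and the speed estimate}\label{sec-convex}

When the initial set is convex, the barrier identifies the solution itself and not only its cone.

\begin{thm}[Solutions with convex initial set]\label{thm-inner}
Let $K_t$ be a star-shaped solution on $(0,T)$ whose initial set $K_0$ is convex. Then $K_t=\Phi_t(K_0)$ for all $t\in(0,T)$. In particular $K_t$ is convex.
\end{thm}

\begin{proof}
Take $G=K_0$. By Lemma \ref{lemma-inner}, $\Phi_t(G)\subset K_t$. Let $0<s<t<t_1<T$ and $\delta=t-s$. By Corollary \ref{cor-half}, $\Phi_{t_1}(G)$ contains no half-hyperplane. Since $d(\cdot,\delta)=0$ on $K_0$, Proposition \ref{prop-barrier} applies for every $\e\in(0,\e_0]$. Letting $\e\to0$, we obtain $K_s\subset\Phi_t(G)$. By \eqref{eqn-nested}, $K_t$ is the closure of $\bigcup_{s<t}K_s$, and so $K_t\subset\Phi_t(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
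The common initial set $K_0$ is convex. After a translation it contains the origin, and then both solutions are star-shaped. By Theorem \ref{thm-inner}, both are equal to $\Phi_t(K_0)$.
\end{proof}

It follows that every convex solution arises from the compact approximation used in \cite{CD}.

\begin{cor}\label{cor-approx}
Let $K_t$ be a convex solution on $(0,T)$ with $\inte K_0\neq\emptyset$. Let $L^j_t$ be compact convex solutions whose initial bodies increase with $j$ and satisfy $\bigcup_jL^j_0=\inte K_0$. Then
$$K_t=\overline{\bigcup_jL^j_t}\qquad\mbox{for all }t\in(0,T).$$
\end{cor}

\begin{proof}
We may assume that $0\in\inte K_0$. The avoidance principle gives $L^j_t\subset K_{t+s}$ for all small $s>0$, and hence $L^j_t\subset K_t$. Conversely, let $D=K_0\cap\bar B_i$ and $\lambda\in(0,1)$. Then $\lambda D$ is a compact subset of $\inte K_0$, so $\lambda D\subset\inte L^j_0$ for large $j$. Thus $\lambda\Phi_t(D)\subset L^j_t$. Now let $\lambda\to1$ and $i\to\infty$, and apply Theorem \ref{thm-inner}.
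\end{proof}

Finally, the speed estimate of \cite{CD}, obtained there by passing to the limit from compact solutions, holds for all convex solutions.

\begin{cor}[Speed estimate]\label{cor-speed}
Let $K_t$ be a convex solution on $(0,T)$, and let $t_1\in(0,T)$. Then there is a constant $C$ such that
$$\frac1H\leq C\,\big(1+t^{-1/2}\big)\,\big(1+|x|\big)\qquad\mbox{on }\partial K_t,\quad0<t\leq t_1.$$
\end{cor}

\begin{proof}
We may assume that $0\in K_0$. Take $G=K_0$, so that $d(x,t)=\dist(x,K_t)$ by Theorem \ref{thm-inner}. If $y\in\partial K_t$ and $x=y+\tau\nu(y)$ with $\tau>0$, then $\partial_td(x,t)=-1/H(y)$. The estimate now follows from \eqref{eqn-lip}, with $\delta=t/2$, on letting $\tau\to0$.
\end{proof}

\end{document}
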